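\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Wh}{Wh}

\title[Decomposition complexity and the bounded Borel conjecture]
{A short proof of the bounded Borel conjecture\\
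for spaces of finite decomposition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guentner, Tessera and Yu proved the bounded Borel and the bounded
Farrell--Jones $L$-theory isomorphism conjectures for bounded geometry
metric spaces of finite decomposition complexity. We give a short
proof. Its inductive step is a single Mayer--Vietoris decomposition,
applied to countably many disjoint copies of the space. The argument
applies unchanged to spaces of weak finite decomposition complexity,
and so answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

A metric space has finite decomposition complexity (FDC) if it can be
reduced to uniformly bounded pieces by repeatedly splitting it into two
subsets, each a union of pieces as far apart as we please. Guentner,
Tessera and Yu \cite{GTY} introduced this property, established it for
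countable linear and elementary amenable groups, and used it to prove
rigidity theorems for manifolds. This paper gives a short proof of
their principal theorem.

\subsection*{Topological rigidity}

Write $P_d(X)$ for the Rips complex of $X$ at scale $d$, and $\LL(\Z)$
for the periodic quadratic $L$-theory spectrum of the integers. All
homology is locally finite.

\begin{thmm}
Let $X$ be a metric space with bounded geometry and FDC, or merely weak
FDC. For every $n$, and for each decoration $q=s$, $h$ or
$\langle-\infty\rangle$, the assembly map
\[
  A:\lim_{d\to\infty}H_n(P_d(X);\LL(\Z))\longrightarrow
    \lim_{d\to\infty}L_n^{bdd,q}(P_d(X))
\]
is an isomorphism.
\end{thmm}

The case $q=s$ is the bounded Borel isomorphism conjecture, and the case
$q=\langle-\infty\rangle$ is the bounded Farrell--Jones $L$-theory
isomorphism conjecture. For FDC the theorem is that of \cite{GTY}. The
weak FDC case is posed as a question at the end of the arXiv version of
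that paper, and we know of no earlier answer.

The bounded and stable rigidity theorems of \cite{GTY} are deduced from
these two isomorphisms by bounded surgery \cite{FP} and by descent
\cite{CP}. Those deductions make no further use of decomposition
complexity, and we do not repeat them.

\subsection*{Earlier proofs and the present one}

The original proof chases elements through approximately exact
Mayer--Vietoris sequences. The boundary of a class dies only after the
scale has been increased, and the increase threatens the separation of
the pieces. Relative and scaled Rips complexes are introduced to protect
it. Ramras, Tessera and Yu \cite{RTY} obtained exact sequences by using
continuous control and a whole sequence of decompositions at once; they
still need relative Rips complexes. Kasprowski \cite{K} made their
argument equivariant. The closest work to ours is that of Bunke, Engel,
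Kasprowski and Winges \cite{BEKW}, who prove an equivariant version for
coarse homology theories with weak transfers and weak additivity. Their
proof passes through an auxiliary theory of sequences of spaces, with
the Rips parameter varying along the sequence.

From \cite{RTY} we take the formulation as a vanishing theorem and the
use of many decompositions at once. Our diagonal functor is a form of
the weak transfer of \cite{BEKW}. Homotopy colimits over the
intersections of a cover are a standard device, used in this subject for
instance in \cite{CG}.

The simplification is that we never take the Mayer--Vietoris diagram
apart. Each term of the diagram is replaced by the space in which its
pieces are infinitely far from one another. These spaces again form a
commutative diagram, and by induction the obstruction theory vanishes on
every one of them. It therefore vanishes on their homotopy colimit.
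There is no boundary class to kill and no scale to increase afterwards.
The induction needs no modified Rips complexes, no metric estimates on
complexes and no additivity hypothesis, and it treats $K$- and
$L$-theory together.

\subsection*{Organization and remarks}

Section~\ref{decomp} contains the definitions and one geometric lemma.
In Section~\ref{rigidity} we state two results and deduce the theorem
from them. The first, which is the heart of the matter, is proved in
Section~\ref{vanishing}. The second serves only to change decorations,
and is proved in Section~\ref{whitehead}. We use nothing from \cite{GTY}
but definitions. What we quote is collected in Section~\ref{background};
it consists of standard facts valid for arbitrary categories or
complexes.

\section{Decomposition complexity}
\label{decomp}

Metrics may take the value $\infty$, and the \emph{components} of a
metric space are the classes of points at finite distance. By a
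\emph{space} we mean a countable metric space of bounded geometry: for
each $r$, the balls of radius $r$ have uniformly bounded cardinality. We
write $N_r(U)$ for the set of points at distance at most $r$ from some
point of $U$.

A \emph{metric family} is a family of metric spaces. It is
\emph{bounded} if its members have uniformly bounded diameter.

\begin{defn}[\cite{GTY}]
A metric family $\X$ is \emph{$(m,R)$-decomposable} over a metric family
$\Y$ if each member of $\X$ is a union $X_0\cup\dots\cup X_m$, where
each $X_i$ is a union of members of $\Y$, its \emph{pieces}, at mutual
distance at least $R$.

The families with \emph{weak FDC} form the smallest collection that
contains the bounded families and has the following property: it
contains $\X$ whenever there is an $m$ such that, for every $R$, the
family $\X$ is $(m,R)$-decomposable over some family in the collection.
Requiring $m=1$ defines \emph{FDC}, which thus implies weak FDC. A space
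$X$ has either property if the family $\{X\}$ does.
\end{defn}

For a space $Y$, let $Y^{(r)}$ be obtained by resetting $d(y,y')$ to
$\infty$ whenever $y$ and $y'$ cannot be joined by a chain in $Y$ with
steps of length at most $r$. Given a cover $\U=(U_0,\dots,U_m)$ of a
space $X$ and a nonempty set $\sigma\subset\{0,\dots,m\}$, put
\[
  \U^r_\sigma=\Big(\bigcap_{i\in\sigma}N_r(U_i)\Big)^{(r)} .
\]
For $\tau\subset\sigma$ and $r\le r'$, the inclusions
$\U^r_\sigma\to\U^{r'}_\tau\to X$ do not increase distances.

For a space $Z$ and a metric family $\X$, write $Z\prec\X$ if there is a
constant $c$ such that each component $C$ of $Z$ admits a map $f_C$ into
a member of $\X$ that changes distances by at most $c$.

\begin{lem}
\label{geometry}
Suppose that $Z\prec\X$ with constant $c$, and that $\X$ is
$(m,R)$-decomposable over $\Y$, where $R>3r+c$. Then $Z$ has a cover
$\U$ by $m+1$ sets such that $\U^r_\sigma\prec\Y$ for every $\sigma$.
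\end{lem}

\begin{proof}
Pull the decompositions back along the maps $f_C$. This gives a cover
$\U$ in which each $U_i$ is a union of pieces at mutual distance greater
than $3r$, and each piece is carried by some $f_C$ into a member of
$\Y$. Fix $\sigma$ and $i\in\sigma$. Two points at distance at most $r$
cannot lie within $r$ of different pieces of $U_i$. Hence each component
of $\U^r_\sigma$ lies in the $r$-neighborhood of a single piece. Move
each of its points by at most $r$ into that piece, and then apply $f_C$.
This changes distances by at most $c+2r$.
\end{proof}

\section{Controlled algebra and the isomorphism conjectures}
\label{rigidity}

\subsection{The controlled categories}

A \emph{complex} is a countable, locally finite, finite dimensional
simplicial complex with its path metric. An example is the Rips complex
$P_d(X)$ of a space $X$, whose simplices are the subsets of diameter at
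most $d$.

A \emph{module} over a locally compact space $T$ is a based group
$\bigoplus_{z\in T}\Z^{n(z)}$ in which only finitely many basis vectors
lie over any compact set. A \emph{morphism} is an integer matrix with
finitely many nonzero entries in each row and column. It \emph{joins}
two points if it has a nonzero entry between them, in either direction.
Transposition is an involution on each of the categories below.

For a complex $P$, let $\B(P)$ be the category of modules over $P$ and
\emph{bounded} morphisms, those for which the distance between joined
points is bounded. The bounded $L$-groups are
$L_n^{bdd,q}(P)=L_n^q(\B(P))$. In particular
$L_n^{bdd,\langle-\infty\rangle}(P)$ is the limit of the groups
$L^{bdd,h}_{n+k}(P\times\R^k)$ \cite[Chapter~17]{R}.\footnote{In
\cite{GTY} the bounded groups are written as limits of
$\delta$-controlled groups as $\delta\to\infty$, and morphisms are
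combinations of paths. This makes no difference in the limit over $d$,
since paths of bounded diameter in $P_d(X)$ with the same endpoints are
boundedly homotopic in a larger Rips complex.}

Let $\OO(P)$ be the category of modules over $P\times[0,1)$ and
morphisms that are bounded in the $P$-coordinate and \emph{continuously
controlled}. The last condition means that for each $p\in P$, every
neighborhood $U$ of $(p,1)$ in $P\times[0,1]$ contains a neighborhood
$V$ of $(p,1)$ no point of which is joined to a point outside $U$.

\subsection{Standard facts}
\label{background}

Throughout, $E$ denotes either nonconnective $K$-theory $\KK$ or
$\LL=\LL^{\langle-\infty\rangle}$, as a functor from additive categories
with involution to spectra. We put $E_n=\pi_nE$. In the case of $\LL$,
functors, isomorphisms and splittings are to respect the involutions;
this will always be evident. We use the following properties
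\cite{CaP}, \cite[\S\S1, 4]{CP}, \cite{R}.

\begin{itemize}
\item[(E1)] $E$ preserves equivalences and commutes with increasing
  unions.
\item[(E2)] $E(\A)$ is contractible if $\A$ is \emph{flasque}, that is,
  has an additive endofunctor $S$ with $S\cong\mathrm{id}\oplus S$.
\item[(E3)] If a full subcategory $\A'$ is a Karoubi filtration of $\A$,
  then $E(\A')\to E(\A)\to E(\A/\A')$ is a homotopy fibration sequence.
\end{itemize}

The condition in (E3) is that each object $M$ of $\A$ has a directed
family of splittings $M=M_\alpha\oplus M^\alpha$ with $M_\alpha$ in
$\A'$, compatible with direct sums, such that every morphism between $M$
and an object of $\A'$ factors through some $M_\alpha$. The quotient
kills the morphisms that factor through $\A'$.

Next we recall the usual description of assembly as the map that forgets
continuous control \cite{ACFP,CP,W}. The appendix explains how the
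following form is read off from \cite{CP}.

\begin{thm}[Assembly sequence]
\label{sequence}
For every complex $P$ the assembly map lies in a long exact sequence
\[
  \cdots\to H_n(P;E(\Z))\xrightarrow{\ A\ }E_n(\B(P))\to E_n(\OO(P))
  \to H_{n-1}(P;E(\Z))\to\cdots,
\]
natural for proper Lipschitz maps.
\end{thm}

Two more facts are needed, for the decorations only. Let $\Wh(P)$ be the
quotient of $K_1(\B(P))$ by the classes of bounded signed permutation
matrices. Let $\widetilde K_0(P)$ be the quotient of $K_0$ of the
idempotent completion of $\B(P)$ by the classes of modules, and put
$K_{-i}(P)=K_{-i}(\B(P))$ for $i\ge1$.

\begin{itemize}
\item[(D1)] The groups $L_n^{\langle-\infty\rangle}(\B(P))$ are the
  limit of the sequence
  \[
    L^s_n\to L^h_n\to L^p_n\to L_n^{\langle-1\rangle}\to
    L_n^{\langle-2\rangle}\to\cdots
  \]
  of $L$-groups of $\B(P)$. Each arrow commutes with assembly. It lies
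  in a natural Ranicki--Rothenberg exact sequence whose third term is
  the Tate cohomology of $\Z/2$ with coefficients in $\Wh(P)$,
  $\widetilde K_0(P)$, $K_{-1}(P),\dots$, respectively
  \cite[\S10]{FP}, \cite{R}. The spectrum $\LL(\Z)$ is the same for all
  decorations.
\item[(D2)] $K_1$ commutes with products of additive categories
  \cite{C}.
\end{itemize}

\subsection{Two main results}

For a space $X$ put
\[
  \C(X)=\bigcup_d\OO(P_d(X)),\qquad F(X)=E(\C(X)).
\]

\begin{thm}
\label{vanishingthm}
If the space $X$ has weak FDC, then $F(X)$ is contractible.
\end{thm}

\begin{thm}
\label{whiteheadthm}
Let $X$ be a space for which the assembly map
\[
  \lim_d H_n(P_d(X);\KK(\Z))\to\lim_d K_n(\B(P_d(X)))
\]
is surjective for $n\le1$. Then the groups $\Wh(P_d(X))$,
$\widetilde K_0(P_d(X))$ and $K_{-i}(P_d(X))$, $i\ge1$, vanish in the
limit over $d$.
\end{thm}

\begin{proof}[Proof of the theorem in the introduction]
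Pass to the limit over $d$ in the assembly sequences of the complexes
$P_d(X)$. By (E1) and Theorem~\ref{vanishingthm} the third terms vanish,
so assembly becomes an isomorphism for both $\KK$ and $\LL$. The second
case is the assertion for $q=\langle-\infty\rangle$. The first case
allows us to apply Theorem~\ref{whiteheadthm}. Since Tate cohomology
commutes with direct limits, every arrow in (D1) then becomes an
isomorphism in the limit over $d$. This gives the assertion for $q=s$
and $q=h$.
\end{proof}

\section{Vanishing theorem}
\label{vanishing}

This section proves Theorem~\ref{vanishingthm}. For a cover $\U$ of $X$
we shall form a spectrum $F_r(\U)$ out of the spaces $\U^r_\sigma$.
Excision shows that each class in $F(X)$ comes from $F_r(\U)$ for some
$r$. A diagonal argument shows that $r$ can be chosen before the cover.
We may then choose a cover for which $F_r(\U)$ is contractible by
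induction.

First we describe $\C(X)$ in terms of the metric of $X$. The
\emph{vertices} of a point $(p,t)$ are those of the smallest simplex
containing $p$. A morphism has \emph{size at most $R$} if, whenever it
joins two points, their vertices together form a subset of $X$ of
diameter at most $R$. A morphism bounded over $P_d(X)$ has finite size,
because a complex is quasi-isometric to its $1$-skeleton. Conversely, a
morphism of size at most $R$ only joins points lying over a common
simplex of $P_R(X)$. Continuous control does not depend on $d$, since
$P_d(X)$ is closed in every larger Rips complex.

Thus $\C(X)$ consists of the modules over the various
$P_d(X)\times[0,1)$ and the continuously controlled morphisms of finite
size. An injection $Y\to X$ that does not increase distances makes
$\C(Y)$ a subcategory of $\C(X)$. It is a full subcategory if the
injection is isometric.

For a cover $\U=(U_0,\dots,U_m)$ of $X$, the categories
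$\C(\U^r_\sigma)$ therefore form a diagram of subcategories of $\C(X)$.
It is indexed by the nonempty sets $\sigma$ under reverse inclusion, and
it defines a map
\[
  F_r(\U):=\hocolim_\sigma F(\U^r_\sigma)\longrightarrow F(X).
\]
When $m=1$, the source is the homotopy pushout of
$F(\U^r_0)\leftarrow F(\U^r_{01})\to F(\U^r_1)$.

\begin{lem}[Mayer--Vietoris]
\label{MV}
For every finite cover $\U$ of a space $X$, each element of $\pi_kF(X)$
comes from $\pi_kF_r(\U)$ for some $r\in\N$.
\end{lem}

\begin{proof}
Call a nonempty collection $\I$ of subsets of $X$ an \emph{ideal} if it
is closed under subsets, finite unions and the operations $N_r$. Put
$\C(\I)=\bigcup_{Y\in\I}\C(Y)$ and $F(\I)=E(\C(\I))$. For a module $M$,
let $M_Y$ be the summand lying over the points with all vertices in $Y$.
A morphism of size at most $R$ between $M$ and an object of $\C(Y)$
factors through $M_{N_R(Y)}$. Hence $\C(\I)$ is a Karoubi filtration of
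$\C(\I')$ whenever $\I\subset\I'$.

For ideals $\I$ and $\J$, let $\I+\J$ be the ideal of unions $Y\cup Y'$
with $Y\in\I$ and $Y'\in\J$. The full functor
\[
  \C(\I)/\C(\I\cap\J)\longrightarrow\C(\I+\J)/\C(\J)
\]
is an equivalence. It is essentially surjective because a simplex of
$P_d(Y\cup Y')$ has its vertices either all in $N_d(Y)$ or all in $Y'$.
It is faithful because a morphism $M\to M'$ in $\C(\I)$ that factors
through $\C(\J)$ factors through some $M'_Y$ with $Y\in\J$, and this
module belongs to $\C(\I\cap\J)$. By (E3), $F(\I+\J)$ is the homotopy
pushout of $F(\I)\leftarrow F(\I\cap\J)\to F(\J)$.

It follows by induction on $m$ that, for any ideals $\I_0,\dots,\I_m$
with intersections $\I_\sigma=\bigcap_{i\in\sigma}\I_i$,
\begin{equation}
\label{cube}
  \hocolim_\sigma F(\I_\sigma)\xrightarrow{\ \simeq\ }
  F(\I_0+\dots+\I_m).
\end{equation}
Indeed, the left side is the homotopy pushout of
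\[
  \hocolim_{\sigma\not\ni m}F(\I_\sigma)\longleftarrow
  \hocolim_{\sigma\not\ni m}F(\I_\sigma\cap\I_m)\longrightarrow F(\I_m),
\]
and intersection with $\I_m$ distributes over sums.

Now let $\I_i$ be the ideal of subsets of the neighborhoods $N_r(U_i)$,
so that the right side of \eqref{cube} is $F(X)$. Every object and every
morphism of a category $\C(Y)$ belongs to $\C(Y^{(r)})$ for large $r$,
since it lies over some $P_d(Y)$ and has finite size. Thus
$\C(\I_\sigma)$ is the increasing union of the $\C(\U^r_\sigma)$. By
(E1) and \eqref{cube} we obtain $\hocolim_rF_r(\U)\simeq F(X)$, and the
lemma follows.
\end{proof}

\begin{prop}[Uniformity]
\label{uniform}
Let $X$ be a space, $x\in\pi_kF(X)$ and $m\in\N$. There is an $r$ such
that $x$ comes from $\pi_kF_r(\U)$ for every cover $\U$ of $X$ by $m+1$
sets.
\end{prop}

\begin{proof}
Suppose not. For each $n\in\N$ choose a cover $\U(n)$ by $m+1$ sets such
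that $x$ does not come from $\pi_kF_n(\U(n))$. Let $\hat X=X\times\N$,
with distinct copies of $X$ at infinite distance. Let $\hat\U$ be the
cover of $\hat X$ by $m+1$ sets that restricts to $\U(n)$ on the $n$th
copy.

Repeating a module or morphism on every copy defines a functor
$\Delta:\C(X)\to\C(\hat X)$, since it preserves size and continuous
control is a local condition. No morphism of $\C(\hat X)$ joins distinct
copies, so restriction to the $n$th copy is a functor
$\rho_n:\C(\hat X)\to\C(X)$. It satisfies $\rho_n\Delta=\mathrm{id}$,
and it carries $\C(\hat\U^r_\sigma)$ into $\C(\U(n)^r_\sigma)$ for all
$r$ and $\sigma$. We thus have commutative squares
\[
\xymatrix{
  F_r(\hat\U)\ar[r]\ar[d] & F(\hat X)\ar[d]^{\rho_n}\\
  F_r(\U(n))\ar[r] & F(X).
}
\]
By Lemma~\ref{MV}, $\Delta x$ comes from $\pi_kF_r(\hat\U)$ for some
$r$. Take $n=r$. Then $x=\rho_r\Delta x$ comes from $\pi_kF_r(\U(r))$,
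a contradiction.
\end{proof}

\begin{lem}
\label{bounded}
If the components of a space $X$ have uniformly bounded diameter, then
$F(X)$ is contractible.
\end{lem}

\begin{proof}
For large $d$, the complex $P=P_d(X)$ is a disjoint union of simplices
and is independent of $d$. Let $I$ consist of one vertex from each
simplex. The inclusion $I\to P$ is a proper homotopy equivalence, and it
induces an equivalence $\B(I)\to\B(P)$. By Theorem~\ref{sequence} and
the five lemma, $E(\OO(I))\simeq E(\OO(P))=F(X)$.

The morphisms of $\OO(I)$ are all the row and column finite matrices
that join no two distinct rays $\{i\}\times[0,1)$. Hence $\OO(I)$ is
flasque: take $S=\bigoplus_{j\ge0}u^j_*$, where $u(i,t)=(i,(1+t)/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishingthm}]
Call a metric family $\X$ \emph{acyclic} if $F(Z)$ is contractible for
every space $Z\prec\X$. Since $X\prec\{X\}$, it suffices to show that
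families with weak FDC are acyclic. Bounded families are acyclic by
Lemma~\ref{bounded}.

Suppose that there is an $m$ such that, for every $R$, the family $\X$
is $(m,R)$-decomposable over an acyclic family. Let $Z\prec\X$ with
constant $c$, and let $x\in\pi_kF(Z)$. Take $r$ from
Proposition~\ref{uniform}, and then take $R>3r+c$. Lemma~\ref{geometry}
gives an acyclic family $\Y$ and a cover $\U$ of $Z$ by $m+1$ sets with
$\U^r_\sigma\prec\Y$ for all $\sigma$. Every $F(\U^r_\sigma)$ is
contractible, and hence so is their homotopy colimit $F_r(\U)$. Since
$x$ comes from $\pi_kF_r(\U)$, it is zero. Thus $\X$ is acyclic, which
completes the induction.
\end{proof}

\section{Whitehead groups}
\label{whitehead}

It remains to prove Theorem~\ref{whiteheadthm}. Decomposition complexity
plays no part in it. The only case that needs work is $\Wh$, and we
reduce it to graphs with long edges. There we use a variant of the
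familiar splitting of a bounded automorphism over the line; compare
\cite{P}.

\begin{lem}
\label{graph}
Let $G$ be a complex of dimension at most one, with edges
$e_1,e_2,\dots$. Let $G'$ be obtained by subdividing $e_j$ into $j$
edges of unit length. Then the natural map $K_1(\B(G'))\to\Wh(G)$ is
zero.
\end{lem}

\begin{proof}
Note first that an automorphism is trivial in $\Wh(G)$ if it is block
diagonal, with finite blocks of uniformly bounded diameter in $G$.
Indeed, after each block is moved to a point, its class comes from $K_1$
of a product of copies of the category of finitely generated free
abelian groups. By (D2) this group is $\prod\{\pm1\}$, which is
represented by diagonal matrices of signs.

An element of $K_1(\B(G'))$ is represented by an automorphism $\alpha$
of a module $M$. Choose $r$ so that $\alpha$ and $\alpha^{-1}$ only join
points at distance at most $r$ in $G'$. Cut every edge $e_j$ with $j>4r$
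at its midpoint, assigning the midpoint to either side. This partitions
$G'$ into relatively compact connected sets $Q_i$. They have uniformly
bounded diameter in $G$, because only finitely many edges are uncut. Let
$B_j$ be the closed $2r$-ball in $G'$ about the cut point of $e_j$.
These balls are disjoint.

Let $p_i$ be the projection of $M$ onto $M|Q_i$, and put
$q_i=\alpha p_i\alpha^{-1}$. The difference
\[
  q_i-p_i=(\alpha p_i-p_i\alpha)\alpha^{-1}
\]
only joins points of a common ball $B_j$ that meets $Q_i$. So the $q_i$
preserve each $M|B_j$, and they agree with the $p_i$ outside the balls.
They split $M|B_j$ into a direct sum of subgroups, which are free.
Choose an automorphism of $M|B_j$ carrying each of these subgroups onto
the span of a set of basis vectors. Let $\beta$ be the direct sum of
these automorphisms, extended by the identity.

Then $\beta\alpha(M|Q_i)$ is spanned by a set $S_i$ of basis vectors
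lying within distance $1$ of $Q_i$ in $G$. The sets $S_i$ partition the
basis, and the cardinality of $S_i$ is the rank of $M|Q_i$. Hence there
is a permutation $\pi$ of the basis, bounded over $G$, such that
$\pi\beta\alpha$ preserves every $M|Q_i$. Both $\beta$ and
$\pi\beta\alpha$ are block diagonal as in the first paragraph, and $\pi$
is trivial in $\Wh(G)$ by definition. So $\alpha$ is trivial in
$\Wh(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{whiteheadthm}]
Let $P=P_d(X)$, and let $P^j$ be its $j$-skeleton with its own path
metric. The group $H_n(P^j,P^{j-1};\KK(\Z))$ is a product of copies of
$K_{n-j}(\Z)$, so it vanishes for $j>n$. As $P$ is finite dimensional,
$H_n(P;\KK(\Z))$ is zero for $n<0$ and is a quotient of
$H_n(P^n;\KK(\Z))$ for $n\ge0$.

By hypothesis, every class in degree $n\le1$ lies in the image of
assembly once $d$ has been increased. For $n<0$ it is then zero. For
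$n=0$ it comes, by naturality, from $K_0(\B(P^0))$. Distinct points of
$P^0$ are infinitely far apart, so $\B(P^0)$ is idempotent complete and
the class vanishes in $\widetilde K_0(P)$. For $n=1$, put $G=P^1$. The
map $G'\to G$ is a Lipschitz homeomorphism, so by naturality the class
comes from $K_1(\B(G'))$. It vanishes in $\Wh(P)$ by Lemma~\ref{graph}.
\end{proof}

\section{Concluding remarks}

\subsection{The number of sets}

The radius in Proposition~\ref{uniform} is allowed to depend on $m$.
This is why $m$ must be fixed before $R$ in the definition of weak FDC.
Without that restriction every space would qualify, since for each $R$
it is a finite union of sets whose points are at mutual distance at
least $R$. Apart from this, the value of $m$ plays no role.

\subsection{Other coefficients}

Section~\ref{vanishing} uses only (E1)--(E3) and
Theorem~\ref{sequence}. These hold for the $K$-theory of any ring, and
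for $\LL^{\langle-\infty\rangle}$ of any ring with involution whose
groups $K_{-i}$ vanish for large $i$ \cite{CP}. With such coefficients
the assembly map is therefore an isomorphism for spaces of weak FDC. For
FDC, the $K$-theory statement is due to Ramras, Tessera and Yu
\cite{RTY}.

\appendix

\section{The assembly sequence}

For the reader's convenience we derive Theorem~\ref{sequence} from its
published form for compact spaces. Let $Y$ be compact and metrizable,
and let $CY=Y\times[0,1]/Y\times\{0\}$. Let $\B(CY,Y)$ be the category
of modules over $CY\setminus(Y\times\{1\})$ and morphisms continuously
controlled at $Y\times\{1\}$. Carlsson and Pedersen
\cite[\S1 and Theorem~5.4]{CP} identify $E_{n+1}(\B(CY,Y))$ naturally
with the reduced Steenrod homology $\widetilde H_n(Y;E(\Z))$. For the
one-point compactification $Y=P^+$, this is the locally finite homology
$H_n(P;E(\Z))$.

The modules whose support has no limit point in $P\times\{1\}$ form a
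Karoubi filtration of $\B(CP^+,P^+)$, and also of $\OO(P)$. In the first
case they accumulate only at $(\infty,1)$, and their category is
equivalent to the flasque category $\OO(\mathrm{point})$. In the second
case projection to $P$ is an equivalence from their category to $\B(P)$.

In both cases the quotient is the category of germs at $P\times\{1\}$,
and the two quotients are equivalent. To see this, fix a continuous
function $\theta:P\to(0,1)$ tending to $1$ at infinity. Every germ has a
bounded representative supported in $\{(p,t):t\ge\theta(p)\}$, and such
a representative belongs to both categories.

By (E2) and (E3), the group $E_{n+1}$ of the germ category is
$H_n(P;E(\Z))$. Applying (E3) to the filtration of $\OO(P)$ now gives
the long exact sequence. Its boundary map is the forget-control, or
assembly, map.

\end{document}
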